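\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Flux}{Flux}

\begin{document}

\title{Helicity is the only differentiable invariant\\ of incompressible flows}
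\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Throughout, $Q$ is a compact connected oriented smooth 3--manifold, with or without boundary. An incompressible flow on $Q$ is described by a closed 2--form $B$ whose pull-back to $\pd Q$ vanishes, and the group $\cD=\mathrm{Diff}_0(Q)$ acts on these forms by pull-back. We prove that every differentiable $\cD$--invariant functional on the space of exact flows is a function of the flux and the helicity. No regularity and no continuity of the derivative is assumed. For non-exact flows, the flux is the only such invariant. We then reach the same conclusions for functionals that are invariant only under volume-preserving diffeomorphisms, provided that the derivative has a continuous density at each point. This includes the cases of $C^2$ and $C^3$ vector fields left open by Khesin, Peralta-Salas and Yang.

\section{Flux, helicity and other examples of invariant functionals}

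Let $j:\pd Q\to Q$ be the inclusion, and put
$$
\cZ:=\{B\in\Omega^2(Q): dB=0,\ j^*B=0\},\qquad
\cA:=\{A\in\Omega^1(Q): j^*A=0\}.
$$
Spaces of forms carry the $C^\infty$--topology unless stated otherwise. Given a positive volume form $\mu$, define the vector field $\ov B$ by $i_{\ov B}\mu=B$, and let $\cD_\mu\subset\cD$ be the identity component of the group of $\mu$--preserving diffeomorphisms. The \emph{field lines} of $B$ are the non-constant integral curves of $\ov B$. As oriented curves, they do not depend on $\mu$. A \emph{flow box} of $B$ is a domain $V\times(z_0,z_1)$ in $\Int Q$, where $V\subseteq\RR^2$, with positively oriented coordinates $(x,y,z)$ such that $B=dx\wedge dy$. Every embedded compact arc of a field line in $\Int Q$ lies in a flow box.

\begin{Def}
(A) The \emph{flux} of $B\in\cZ$ is its class $\Flux(B)\in\cZ/d\cA=H^2(Q,\pd Q;\RR)$. The set $\cB_\Phi:=\Flux^{-1}(\Phi)$ is a closed $\cD$--invariant affine subspace parallel to $d\cA$. We call $\Phi$ \emph{exact} if the forms in $\cB_\Phi$ are exact.

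(B) As in \cite{K16}, fix a complement $\varkappa^\perp$ to $\ker j_*$ in $H_1(\pd Q;\RR)$. The \emph{helicity} of an exact form $B\in\cZ$ is $\cH(B):=\int_QB\wedge A$, where $dA=B$ and the periods of $j^*A$ vanish on $\varkappa^\perp$.
\end{Def}

Both functionals are $\cD$--invariant. By the Stokes formula, the bilinear form $\la A,A'\ra:=\int_QA\wedge dA'$ on $\cA$ is symmetric, and
\begin{equation}\label{eq:H}
\cH(B+dA)=\cH(B)+2\int_QB\wedge A+\la A,A\ra,\qquad A\in\cA .
\end{equation}
Every ball in $\Int Q$ supports forms $A$ with $\la A,A\ra=1$ and with $\la A,A\ra=-1$: take $A=\chi\,(dz\pm x\,dy)$ with a suitable cut-off function $\chi$.

The next two examples will mark the limits of our theorems. Invariants of this kind are well known, see \cite[\S I.9]{AK} and \cite{CCT}.

\begin{Exa}\label{exa:orbits}
Let $Q=D^2\times S^1$. Let $\cB''$ consist of those $B\in\cB_\Phi$ that, for some $\psi\in\cD$, restrict to a positive area form on every disc $\psi(D^2\times\{t\})$. This set is $\cD$--invariant and $C^0$--open, and its elements have no zeros. Fix a non-zero $f\in C_c^\infty(-2,2)$ and put
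$$
I(B):=\sum_\gamma f(\tr P_\gamma)\quad\text{for }B\in\cB'',\qquad I(B):=0\quad\text{otherwise}.
$$
Here $\gamma$ runs over the closed field lines crossing each disc once, and $P_\gamma$ is the linearised return map. The lines with $\tr P_\gamma\in\supp f$ are interior, are nondegenerate, and form a compact set. Hence they are finite in number, and $I$ is smooth on $\cB''$.

This $\cD$--invariant functional is not a function of the helicity, even locally. Indeed, let the return map rotate concentric circles through angles in $(0,\pi)$. Then only the centre contributes to $I$. The angle at the centre can be varied while the helicity, which is determined by an integral of the angle, stays fixed.
\end{Exa}

\begin{Exa}\label{exa:zeros}
Let $Q$ be closed, and let $f\in C_c^\infty(0,\infty)$ be non-negative and non-zero. For the same reason as above,
$I(B):=\sum_{\ov B(q)=0}f(\det D\ov B(q))$
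is a smooth functional on the space of all exact forms, and it is $\cD_\mu$--invariant. We have $I(0)=0$. On the other hand, we can create a zero contributing to $I$ in one ball and cancel the helicity in another. This gives a form with $\cH(B)=0$ and $I(B)>0$.
\end{Exa}

\section{Differentiable functionals on $\cB_\Phi$ and broken lines in the level sets of $\cH$}

We use the notion of differentiability from \cite{K16}, and we need it only for variations with fixed flux.

\begin{Def}\label{def:diff}
A functional $I:\cB_\Phi\to\RR$ is \emph{differentiable} at $B$ if there is a linear map $D_BI:\cA\to\RR$ such that
$$
\frac d{dt}\Big|_{t=0}I(B+dA_t)=D_BI\Big(\frac d{dt}\Big|_{t=0}A_t\Big)
$$
for each smooth family $A_t\in\cA$ with $A_0=0$. If $D_BI(A)=\int_QK(B)\wedge A$ for all $A\in\cA$, the 2--form $K(B)$ is called the \emph{density} of the derivative.
\end{Def}

Fr\'echet differentiability in any $C^k$--norm implies differentiability in this sense. Note that $D_BI$ vanishes on closed forms.

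\begin{Lem}\label{lem:cont}
If $I$ is differentiable on an open set $\cB''\subseteq\cB_\Phi$, then $I$ is continuous on $\cB''$, and $D_BI$ is continuous on $\cA$ for each $B\in\cB''$.
\end{Lem}

\begin{proof}
Suppose that $B_n\to B\in\cB''$ and $|I(B_n)-I(B)|\ge\eps>0$. By the open mapping theorem, $B_n=B+dA^{(n)}$ with $A^{(n)}\to0$ in $\cA$. After passing to a subsequence, there is a smooth family $A_t\in\cA$ with $A_0=0$ and $A_{1/n}=A^{(n)}$ (the special curve lemma \cite[2.8]{KM}). Then $I(B+dA_t)$ is discontinuous at $t=0$, a contradiction.

On a convex neighbourhood of $0$ in the Fr\'echet space $\cA$, the map $D_BI$ is the pointwise limit of the continuous functions $A\mapsto n\,(I(B+dA/n)-I(B))$. By Baire's theorem it has a point of continuity. Being linear, it is continuous.
\end{proof}

The level sets of the helicity on a closed manifold are known to be connected \cite{EPT,KPY}. We need the following variant, whose proof borrows the choice of orthogonal directions from \cite{KPY}.

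\begin{Lem}\label{lem:lines}
Let $\Phi$ be exact. Any $B_0,B_1\in\cB_\Phi$ with $\cH(B_0)=\cH(B_1)$ are joined by a broken line with three links on which $\cH$ is constant. It can be chosen to shrink to a point as $B_0$ and $B_1$ tend to a common limit.
\end{Lem}

\begin{proof}
Using six disjoint balls, fix mutually orthogonal 3--dimensional subspaces $E_\pm\subset\cA$ on which $\pm\la\cdot,\cdot\ra$ is positive definite. Choose $N_\pm\in E_\pm$ with $\la N_\pm,N_\pm\ra=\pm1$ and $\int B_0\wedge N_\pm=\int B_1\wedge N_\pm=0$. Write $B_1=B_0+dA$ and $a:=\la A,A\ra$. Then $\la A,N_\pm\ra=0$, and $2\int B_0\wedge A=-a$ by \eqref{eq:H}. Put
$$
N_1:=\tfrac12\sqrt{|a|}\,(N_++N_-),\qquad N_2:=\tfrac12\sgn(a)\sqrt{|a|}\,(N_+-N_-).
$$
Formula \eqref{eq:H} gives
$$
\cH(B_0+t\,dA+\xi\,dN_1+\eta\,dN_2)=\cH(B_0)+a\,(t^2-t+\xi\eta).
$$
The last term vanishes on the broken line with successive vertices $(t,\xi,\eta)=(0,0,0)$, $(0,1,0)$, $(1,0,1)$, $(1,0,0)$. If $B_1-B_0\to0$, we can take $A\to0$, and then $N_1,N_2\to0$.
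\end{proof}

\section{Main results}

Arnold and Khesin \cite[\S I.9]{AK} conjectured that the helicity is the only integral invariant of incompressible flows; see also \cite{Serre}. Kudryavtseva \cite{K16}, extending \cite{K14}, treated $\cD$--invariant functionals on $C^1$--open sets of forms without zeros. She assumed that the derivative has a density and that $B\mapsto K(B)$ is continuous from $C^1$ to $C^0$. For $\cD_\mu$--invariant functionals on closed manifolds, uniqueness was proved by Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} for $C^1$ fields, and by Khesin, Peralta-Salas and Yang \cite{KPY} for $C^k$ fields with $4\le k\le\infty$. In both papers $K(B)$ is of class $C^{k-1}$ and depends continuously on $B$. The cases $k=2,3$ are left open in \cite{KPY}.

These proofs extract a first integral from $K(B)$, show that it is constant for a dense set of flows, and pass to the limit by the continuity of $K$. Our first theorem needs neither the density nor its continuity.

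\begin{Thm}\label{thm:1}
Let $I:\cB_\Phi\to\RR$ be a $\cD$--invariant functional.

{\rm(A)} Suppose that $I$ is differentiable on $\cB_\Phi$. If $\Phi$ is exact, then $I=h\circ\cH$ for a differentiable function $h:\RR\to\RR$. If $\Phi$ is not exact, then $I$ is constant.

{\rm(B)} Suppose that $I$ is differentiable on a subset $\cB''\subseteq\cB_\Phi$ that is open in the $L^p$--norm for some $1\le p<\infty$. Then each point of $\cB''$ has a $C^\infty$--neighbourhood on which $I$ is a function of $\cH$ if $\Phi$ is exact, and is constant otherwise.
\end{Thm}

\begin{Thm}\label{thm:2}
Let $I:\cB_\Phi\to\RR$ be differentiable and $\cD_\mu$--invariant. Suppose that, for each $B$, the derivative $D_BI$ has a density $K(B)$ that is a continuous 2--form on $Q$. Then $I$ is $\cD$--invariant, and so the conclusion of Theorem {\rm\ref{thm:1}(A)} holds.
\end{Thm}

In Theorem \ref{thm:2}, nothing is assumed about the dependence of $K(B)$ on $B$.

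\begin{Cor}\label{cor}
Let $Q$ be a closed Riemannian manifold with volume form $\mu$, and let $1\le k<\infty$. Let $F$ be a Fr\'echet differentiable $\cD_\mu$--invariant functional on the exact divergence-free fields of class $C^k$. Suppose that for each smooth $w$ we have $DF_w(u)=\int_Q\mathcal K(w)\cdot u\,\mu$ with a $C^1$ vector field $\mathcal K(w)$. Then $F$ is a function of the helicity. In particular, the main theorem of \cite{KPY} holds for $k=2,3$.
\end{Cor}

Unlike the theorem of \cite{K16}, Theorem \ref{thm:1} uses differentiability at forms with zeros. This cannot be avoided. By Example \ref{exa:orbits}, part (B) is false for $p=\infty$, so on $C^1$--open sets of forms without zeros some condition on the derivative is necessary. By Example \ref{exa:zeros}, some such condition is also necessary in Theorem \ref{thm:2}. We do not know whether an integrable density would suffice there. For a $\cD$--invariant functional that is independent of the helicity but is not differentiable, see \cite{DR}.

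The proof of Theorem \ref{thm:1} uses no generic transitivity and no invariant tori. We thicken a surface that has a fold with respect to the field lines, and we reconnect the lines inside the resulting layer without changing $I$. The idea of displacing field lines by a perturbation concentrated near a surface was suggested by the cut-off argument of Eliashberg and Polterovich \cite{EP} for the $L^p$--analogues of Hofer's metric.

In Lemmas \ref{lem:collapse}--\ref{lem:zeros}, $I$ is $\cD$--invariant and differentiable on $\cB_\Phi$. A \emph{collapse} is a map $\psi:Q\to Q$ in the $C^\infty$--closure of $\cD$. Each collapse used below is the limit, as $t\to1$, of the diffeomorphisms $(1-t)\,\mathrm{id}+t\psi$, where the interpolation is taken in the coordinates that define $\psi$.

\begin{Lem}\label{lem:collapse}
A collapse $\psi$ satisfies $\psi^*\cA\subseteq\cA$ and $\psi^*\cB_\Phi\subseteq\cB_\Phi$, and it preserves integrals of 3--forms. For $B\in\cB_\Phi$ and $A\in\cA$,
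$$
I(\psi^*B)=I(B),\qquad D_{\psi^*B}I(\psi^*A)=D_BI(A).
$$
\end{Lem}

\begin{proof}
All claims but the last hold for $\psi\in\cD$ and pass to the limit, since $I$ is continuous. For the last, differentiate $I(\psi^*B+t\,d\psi^*A)=I(B+t\,dA)$ at $t=0$.
\end{proof}

The next lemma extends Lemma 2 of \cite{K16} and its corollary to distributions.

\begin{Lem}\label{lem:box}
Let $V\times(z_0,z_1)$ be a flow box of $B$. There is a distribution $\Lambda$ on $V$ such that
$$
D_BI(A)=\Lambda\Big(\int_{z_0}^{z_1}A(\pd_z)\,dz\Big)
$$
for all $A$ compactly supported in the box.
\end{Lem}

\begin{proof}
All functions and forms in this proof are compactly supported in the box. The flow of $f\pd_z$ preserves $B$, so it preserves $D_BI$ by Lemma \ref{lem:collapse}. Differentiating and using Cartan's formula, we get $D_BI(f\,i_{\pd_z}dA)=0$ for all $f$ and $A$. Taking $A=z\,dx$ or $A=z\,dy$ near $\supp f$ gives $D_BI(f\,dx)=D_BI(f\,dy)=0$.

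If $\int A(\pd_z)\,dz\equiv0$, then $g:=\int_{z_0}^zA(\pd_z)\,dz$ has compact support and $A-dg$ has no $dz$--component. Hence $D_BI(A)=0$. It remains to put $\Lambda(G):=D_BI(G(x,y)\rho(z)\,dz)$, where $\int\rho=1$.
\end{proof}

A \emph{bump} is a function $b\in C_c^\infty(-1,1)$ that is non-decreasing on $(-1,0]$, non-increasing on $[0,1)$ and constant near $0$. Its \emph{height} is $b(0)$.

\begin{Lem}\label{lem:layer}
Let $\Sigma$ be a surface and let $L=\Sigma\times(-1,1)$ be an open subset of $\Int Q$, with last coordinate $s$. Suppose that $B|_L$ is the pull-back of a 2--form on $\Sigma$. Then
$$
I\big(B+d(b(s)\,\alpha)\big)=I(B)
$$
for every compactly supported 1--form $\alpha$ on $\Sigma$ and every bump $b$ of height $1$.
\end{Lem}

\begin{proof}
Put $F(f):=I(B+d(f(s)\alpha))$ for $f\in C_c^\infty(-1,1)$. The directional derivative of $F$ at $f$ is the distribution $D_fF(e)=D_{B+d(f\alpha)}I(e\alpha)$.

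\emph{Step 1: $F(f\circ\sigma)=F(f)$ for every compactly supported diffeomorphism $\sigma$ of $(-1,1)$.} Take $\chi\in C_c^\infty(\Sigma,[0,1])$ equal to $1$ near $\supp\alpha$. The map $(q,s)\mapsto(q,(1-\chi(q))s+\chi(q)\sigma(s))$, extended by the identity, lies in $\cD$. It preserves $B$ and pulls $f\alpha$ back to $(f\circ\sigma)\alpha$.

\emph{Step 2: $F(b_0)=F(b_1)$ for bumps $b_0,b_1$ of equal height.} Choose $a<1$ with $\supp b_i\subset(-a,a)$. Choose a smooth function $e$ vanishing outside $(-a,a)$, with $e'>0$ on $(-a,0)$ and $e'<0$ on $(0,a)$. For $\eps>0$, the functions $b_0+\eps e$ and $b_1+\eps e$ coincide near $-a$, $0$ and $a$. They have no critical points in $(-a,0)\cup(0,a)$. Hence $b_1+\eps e=(b_0+\eps e)\circ\sigma$ for some $\sigma$ as in Step 1. Now let $\eps\to0$.

\emph{Step 3: if $f$ is constant on an open interval $\Delta$, then $D_fF$ vanishes on $C_c^\infty(\Delta)$.} Let $w\in C_c^\infty(\Delta)$, and let $\sigma_t$ be the flow of $w\pd_s$. Since $f\circ\sigma_t=f$, Step 1 gives $D_fF(e\circ\sigma_t)=D_fF(e)$ for all $e$. Therefore $D_fF(we')=0$. Take $e(s)=s$ near $\supp w$.

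\emph{Step 4.} Let $\Delta\ni0$ be an open interval on which $b=1$, and let $b_*$ be a bump of height $1$ supported in $\Delta$. For $\theta,\eps\ge0$, both $(\theta+\eps)b$ and $\theta b+\eps b_*$ are bumps of height $\theta+\eps$. By Step 2,
$$
F((\theta+\eps)b)=F(\theta b+\eps b_*).
$$
Differentiating at $\eps=0$ from the right and using Step 3, we obtain
$$
\frac d{d\theta}F(\theta b)=D_{\theta b}F(b_*)=0,\qquad 0\le\theta\le1 .
$$
Hence $F(b)=F(0)$.
\end{proof}

\begin{Lem}\label{lem:key}
For every $B\in\cB_\Phi$ there is a locally constant function $\lambda$ on the set $U:=\{q\in\Int Q:B(q)\ne0\}$ such that $D_BI(A)=\int_Q\lambda\,B\wedge A$ for all $A$ compactly supported in $U$.
\end{Lem}

\begin{proof}
Take a flow box with coordinates $(X,Y,Z)$ centred at a point of $U$, and let $\Lambda$ be the distribution of Lemma \ref{lem:box}. We show that $\pd_Y\Lambda=0$ near the origin. The change $(X,Y)\mapsto(Y,-X)$ then gives $\pd_X\Lambda=0$. So $\Lambda$ is constant near the origin, which is the claim.

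\emph{Step 1: coordinates.} Put $(X,Y,Z)=r\,(x-\frac12,y,z)$, with $r>0$ so small that the box contains the cube $|x|,|y|,|z|\le20$. We regard $\Lambda$ as acting on functions of $(x,y)$. Fix $\tau\in[-1,1]$ and a smooth function $w:\RR\to[0,1]$ with $w=0$ on $(-\infty,-\frac12]$ and $w=1$ on $[\frac12,\infty)$. Introduce coordinates $(u,v,s)$ by
$$
x=u^2+s,\qquad y=v-\tau w(u),\qquad z=u .
$$
Then $B=r^2\,dx\wedge dy$. Its restriction to the parabolic cylinder $\{s=0\}$ is $r^2\,d(u^2)\wedge dv$.

\emph{Step 2: a new form with the same value of $I$.} Take a smooth function $\sigma$ with $\sigma=0$ on $[-1,1]$, $\sigma'>0$ outside $[-1,1]$, and $\sigma(s)=s$ for $|s|\ge2$. Take $\chi_1\in C_c^\infty((-4,4)^2,[0,1])$ equal to $1$ on $[-3,3]^2$. The formula
$$
\psi(u,v,s):=\big(u,\,v,\,(1-\chi_1(u,v))\,s+\chi_1(u,v)\,\sigma(s)\big)
$$
defines a collapse. On the layer $L:=(-2,2)^2\times(-1,1)$ we have $\psi^*B=r^2\,d(u^2)\wedge dv$, so Lemma \ref{lem:layer} applies to $\psi^*B$.

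Take $\chi\in C_c^\infty((-2,2)^2)$ equal to $1$ near $[-1,1]^2$. Take a bump $b$ of height $1$ with $b'(s)>0$ whenever $s<0$ and $0<b(s)<1$. Put
$$
\alpha:=r^2\chi(u,v)\,(1-u^2)\,dv,\qquad \wt B:=\psi^*B+d(b(s)\alpha).
$$
If $A'\in\cA$ vanishes on $L$, then Lemma \ref{lem:layer} gives $I(\wt B+t\,dA')=I(\psi^*B+t\,dA')$ for all $t$. Together with Lemma \ref{lem:collapse}, this yields
\begin{equation}\label{eq:same}
D_{\wt B}I(\psi^*A)=D_BI(A)\qquad\text{whenever }\psi^*A\text{ vanishes on }L .
\end{equation}

\emph{Step 3: the field lines of $\wt B$.} On $[-1,1]^2\times[-1,0]$ we have
$$
\wt B=r^2\,dE\wedge dv,\qquad E(u,s):=u^2+b(s)(1-u^2).
$$
Fix $(c,v_0)\in R:=(\frac14,1)\times(-1,1)$. In this region, the set $\{E=c,\ v=v_0\}$ is given by $v=v_0$ and $b(s)=(c-u^2)/(1-u^2)$, where $|u|\le\sqrt c$. It is a U--shaped arc from $(-\sqrt c,v_0,-1)$ to $(\sqrt c,v_0,-1)$. On this arc $b(s)\le c<1$. Hence $\pd_uE=2u(1-b(s))\ne0$ for $u\ne0$, while $\pd_sE=b'(s)\ne0$ for $u=0$. So the arc is a piece of a field line of $\wt B$.

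Prolong both ends of the arc slightly into the region $\{|u|,|v|<3,\ s<-1\}$. There $\wt B=\psi^*B$, and $\psi$ maps this region onto $\{|u|,|v|<3,\ s<0\}$ by an orientation-preserving diffeomorphism. So $\psi$ sends the two added pieces to segments of field lines of $B$, preserving their orientation. Since $w(-\sqrt c)=0$ and $w(\sqrt c)=1$, these segments lie on the lines
$$
(x,y)=(c,v_0)\qquad\text{and}\qquad(x,y)=(c,v_0-\tau).
$$
This holds for all $(c,v_0)\in R$. Thus the field lines of $\wt B$ connect the line $(x,y)$ of $B$ to the line $(x,y-\tau)$.

\emph{Step 4: $\Lambda$ is invariant under translations.} Let $W$ be a flow box of $\wt B$ around the prolonged arc. Choose functions $\rho_0(z)$ and $\rho_1(z)$ with integral $1$, supported in the interiors of the $z$--ranges of the first and the second segment. For a test function $G$ supported close to $(c,v_0)$, put
$$
A:=G(x,y)\,\rho_0(z)\,dz-G(x,y+\tau)\,\rho_1(z)\,dz .
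$$
The form $\psi^*A$ is supported in $W$ and vanishes on $L$. By Step 3, its integral along each field line of the box $W$ is zero. Lemma \ref{lem:box}, applied to $\wt B$ and $W$, gives $D_{\wt B}I(\psi^*A)=0$. By \eqref{eq:same} we get $D_BI(A)=0$, that is,
$$
\Lambda\big(G(x,y)\big)=\Lambda\big(G(x,y+\tau)\big).
$$
By a partition of unity, this holds for all $G\in C_c^\infty(R)$ and all $\tau\in[-1,1]$. Differentiating at $\tau=0$, we find $\pd_y\Lambda=0$ on $R$. The origin $X=Y=0$ is the point $(\frac12,0)\in R$.
\end{proof}

It remains to exclude terms of $D_BI$ concentrated at the zeros or on the boundary.

\begin{Lem}\label{lem:zeros}
If the zeros of $B\in\cB_\Phi$ in $\Int Q$ are isolated, then there is a number $\lambda(B)$ such that $D_BI(A)=\lambda(B)\int_QB\wedge A$ for all $A\in\cA$.
\end{Lem}

\begin{proof}
The set $U$ of Lemma \ref{lem:key} is connected. So the formula holds, with a constant $\lambda(B)$, for $A$ compactly supported in $U$.

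Let $q\in\Int Q$ be a zero. Take a coordinate ball centred at $q$ that contains no other zero. In this ball put $\psi(\mathbf x):=f(|\mathbf x|^2)\,\mathbf x$, where $f$ is non-decreasing, flat at $0$, positive for positive arguments, and such that $\psi$ is the identity outside a smaller ball. The collapse $\psi$ is a homeomorphism of $Q$ and a diffeomorphism of $Q\setminus\{q\}$. Hence $\psi^*B$ has the same zeros as $B$. Testing on an open set where $\psi$ is the identity, we see from Lemma \ref{lem:collapse} that $\lambda(\psi^*B)=\lambda(B)$.

Let $A$ be supported in the ball. The form $\psi^*A$ is flat at $q$, so it is a $C^\infty$--limit of forms compactly supported in $U$. By Lemmas \ref{lem:cont} and \ref{lem:collapse},
\begin{equation}\label{eq:flat}
D_BI(A)=D_{\psi^*B}I(\psi^*A)=\lambda(B)\int_Q\psi^*B\wedge\psi^*A=\lambda(B)\int_QB\wedge A .
\end{equation}
By a partition of unity, the formula now holds for all $A$ compactly supported in $\Int Q$, and for every $B$ as in the lemma.

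Finally, in a collar $\pd Q\times[0,1)$ put $\psi(q,n):=(q,\sigma(n))$. Here $\sigma$ is flat at $0$, $\sigma'>0$ for $n>0$, and $\sigma(n)=n$ outside a small neighbourhood of $0$. This collapse restricts to a diffeomorphism of $\Int Q$. So $\psi^*B$ has isolated interior zeros, and again $\lambda(\psi^*B)=\lambda(B)$. For $A\in\cA$, the form $\psi^*A$ is flat along $\pd Q$, because $j^*A=0$. It is therefore a limit of forms compactly supported in $\Int Q$, and \eqref{eq:flat} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(A) Let $B\in\cB_\Phi$ and $A\in\cA$. Suppose that either $\Phi$ is not exact, or $\cH$ is constant on the segment from $B$ to $B+dA$. We claim that $I(B+dA)=I(B)$.

Put $\cW:=\{C\in\cA:\la C,A\ra=0\}$. For each $q\in\Int Q$, the map $C\mapsto dC(q)$ sends $\cW$ onto $\Lambda^2T_q^*Q$, since the condition $\la C,A\ra=0$ can be restored by changing $C$ away from $q$. Apply the parametric transversality theorem on compact subsets of $\Int Q\times\RR$, and then Baire's theorem. We find arbitrarily small $C\in\cW$ such that the family
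$$
B_t:=B+dC+t\,dA,
$$
viewed as a section over $\Int Q\times\RR$, is transverse to the zero section. By Sard's theorem, for almost every $t$ the interior zeros of $B_t$ are nondegenerate, hence isolated. For these $t$, Lemma \ref{lem:zeros} gives
$$
\frac d{dt}I(B_t)=\lambda(B_t)\int_QB_t\wedge A=\lambda(B_t)\Big(\int_QB\wedge A+t\la A,A\ra\Big).
$$
If $\Phi$ is exact, the bracket vanishes by \eqref{eq:H}. If $\Phi$ is not exact, Lefschetz duality provides a closed form $\vartheta\in\cA$ with $\int B_t\wedge\vartheta\ne0$. Since $D_{B_t}I(\vartheta)=0$, we then have $\lambda(B_t)=0$.

Thus $t\mapsto I(B_t)$ is differentiable everywhere, and its derivative vanishes almost everywhere. Such a function is constant \cite[Theorem 7.21]{Rudin}. Letting $C\to0$ proves the claim.

If $\Phi$ is not exact, the claim says that $I$ is constant. If $\Phi$ is exact, the claim and Lemma \ref{lem:lines} give $I=h\circ\cH$. Take $B_0\in\cB_\Phi$ and $N_\pm$ as in the proof of that lemma. Along the line $B_0+d(N_+-N_-)+\xi\,d(N_++N_-)$ the helicity equals $\cH(B_0)+4\xi$. Hence $h$ is defined and differentiable on all of $\RR$.

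(B) We check that the argument stays inside $\cB''$. Let $B\in\cB''$. The proof of Lemma \ref{lem:key}, including its use of Lemma \ref{lem:layer}, needs continuity and differentiability of $I$ only in a $C^\infty$--neighbourhood of $B$ and of the forms
$$
\psi^*B+\theta\,d(b\alpha),\qquad 0\le\theta\le1,\quad|\tau|\le1 .
$$
These forms coincide with $B$ outside a cube of side $O(r)$. Inside the cube, they are $r^2$ times a fixed compact family of forms in $(x,y,z)$, so their coefficients in $(X,Y,Z)$ are bounded independently of $r$. Their $L^p$--distance from $B$ is therefore $O(r^{3/p})$, and they lie in $\cB''$ for small $r$.

The collapses in Lemma \ref{lem:zeros} can be supported in arbitrarily small balls and arbitrarily thin collars, with uniformly bounded differentials. Then $\psi^*B\in\cB''$ as well. Hence the claim in (A) holds for every segment contained in $\cB''$. The last assertion of Lemma \ref{lem:lines} completes the proof.
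\end{proof}

\section{Functionals invariant under volume-preserving diffeomorphisms}

As in \cite{EPT,KPY}, the density of the derivative produces a first integral $J$. Generic absence of sufficiently smooth first integrals is proved in \cite{KPY} by means of Sard's theorem and the Poincar\'e--Birkhoff theorem; see also \cite{Cardona}. Our $J$ is only $C^1$, so Sard's theorem is not available. We find the invariant tori from recurrence and a commuting vector field instead.

We use the following theorem of Franks \cite{Franks}. \emph{If an area-preserving homeomorphism of the closed annulus is isotopic to the identity, and two points have different rotation numbers for some lift, then it has a periodic point.}

Let $O\subset\Int Q$ be an open ball. Let $\cN(O)$ be the set of those $B\in\cB_\Phi$ for which there are a positive volume form $\nu$ on $Q$, a continuous vector field $Y$ on $\Int Q$ and a function $J\in C^1(\Int Q)$ such that:
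\begin{itemize}
\item[(i)] $Y$ is invariant under the flow $\phi_t$ of the field $\ov B$ defined by $\nu$;
\item[(ii)] $i_YB=dJ$, and $dJ$ has no zeros in $O$.
\end{itemize}

\begin{Lem}\label{lem:generic}
The set $\cN(O)$ is nowhere dense in $\cB_\Phi$.
\end{Lem}

\begin{proof}
Condition (ii) shows that $dJ(\ov B)=dJ(Y)=0$, and that $Y$ and $\ov B$ are independent wherever $dJ\ne0$.

\emph{Step 1: reduction to a closing problem.} If $B\in\cN(O)$ has a closed field line $\gamma$ through $O$, then the linearised return map $P_\gamma$ fixes the non-zero covector $dJ$. Hence $\tr P_\gamma=2$. A closed line through $O$ with $\tr P_\gamma\ne2$ persists under perturbation, so a form having such a line is not in the closure of $\cN(O)$.

Given any closed line through $O$, we can achieve $\tr P_\gamma\ne2$ by an arbitrarily small perturbation $d(G(x,y)\rho(z)\,dz)$ in a flow box, with $G$ quadratic near the line. It therefore suffices to approximate each $B\in\cN(O)$ by forms having a closed field line through $O$. We may assume that $B$ itself has none.

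\emph{Step 2: an invariant torus.} By Poincar\'e's theorem there is a recurrent point $q\in O$. The set $S:=\{J=J(q),\ dJ\ne0\}$ is a $\phi_t$--invariant $C^1$ surface. By Peano's theorem, through each point of $S$ passes a local integral curve $\gamma$ of $Y$, and it lies in $S$. By (i), the map $(s,t)\mapsto\phi_t\gamma(s)$ is a local $C^1$ chart of $S$ in which $Y=\pd_s$ and $\ov B=\pd_t$. In particular, the integral curves of $Y$ in $S$ are unique.

Let $\gamma$ be the maximal integral curve in $S$ with $\gamma(0)=q$. Recurrence gives $T_n\to\infty$ and $s_n\to0$ with $\phi_{T_n}(q)=\gamma(s_n)$. Here $s_n\ne0$, since $q$ is not periodic. By uniqueness, the domain of $\gamma$ is invariant under the shift by $s_n$, so it is $\RR$, and $\phi_{T_n}\gamma(s)=\gamma(s+s_n)$.

Thus $\Gamma(s,t):=\phi_t\gamma(s)$ is a local diffeomorphism $\RR^2\to S$. Again by uniqueness, its fibres are the cosets of a discrete subgroup of $\RR^2$. This subgroup contains the vectors $(-s_n,T_n)$. They are not all collinear, because $0\ne s_n/T_n\to0$. So $T:=\Gamma(\RR^2)$ is a $C^1$ torus on which the flow is linear. This flow is minimal, since $q$ is not periodic.

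\emph{Step 3: an annulus map.} The torus $T$ is a compact regular component of a level set of $J$. Hence it has an invariant neighbourhood $W$ with $C^1$ coordinates $(\theta_1,\theta_2,J)\in(\RR/\mathbb Z)^2\times[c_0,c_2]$ such that $d\theta_2(\ov B)>0$. Replacing $\theta_2$ by a $C^1$--close function, we may assume that it is smooth.

By minimality and compactness, if $W$ is thin enough then every orbit in $W$ meets $O$ within a bounded time. This remains true after any sufficiently small perturbation supported in $\Int W$. The annulus $\Sigma:=\{\theta_2=0\}\subset W$ is a cross-section. Its return map $f$ preserves $J$ and the area form $\omega:=B|_\Sigma$. It has no periodic points, since $B$ has no closed line through $O$.

Fix $c_1\in(c_0,c_2)$ and a function $G\in C_c^\infty(\Int\Sigma)$ equal to $1$ near $\{J=c_1\}$. In a flow box $\Int\Sigma\times(0,\delta)$ just after $\Sigma$, with time coordinate $z$, put
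$$
B_\eps:=B+\eps\,d(G\rho(z)\,dz),\qquad \rho\in C_c^\infty(0,\delta),\quad\textstyle\int\rho=1 .
$$
The return map of $B_\eps$ is $f\circ g_\eps$, where $g_\eps$ is the Hamiltonian flow of $G$. Both $f$ and $f\circ g_\eps$ preserve the annulus $\Sigma':=\Sigma\cap\{c_0\le J\le c_1\}$, and $g_\eps$ is the identity near $\pd\Sigma'$.

\emph{Step 4: a periodic point.} For a lifted area-preserving map $g$ of $\Sigma'$, put $\mathcal R(g):=\int_{\Sigma'}(\theta_1\circ g-\theta_1)\,\omega$. This quantity is additive under composition. We lift $g_\eps$ as a flow. Since $G$ equals $0$ and $1$ on the two boundary circles,
$$
\mathcal R(g_\eps)=\pm\eps\int_{\Sigma'}d\theta_1\wedge dG=\pm\eps .
$$
Suppose that $\eps\ne0$ and that $f\circ g_\eps$ has no periodic point in $\Sigma'$. By Franks' theorem, each of the maps $f$ and $f\circ g_\eps$ has a single rotation number on $\Sigma'$. These two numbers are equal, because the lifts agree on $\pd\Sigma'$. Birkhoff's ergodic theorem then gives $\mathcal R(f\circ g_\eps)=\mathcal R(f)$, a contradiction. So for all small $\eps\ne0$ the form $B_\eps$ has a closed field line in $W$, and this line meets $O$.
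\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\cN$ be the union of the sets $\cN(O)$ over a countable base of balls. It is $\cD$--invariant, because the volume form $\nu$ in its definition is arbitrary. Its complement is dense, by Lemma \ref{lem:generic} and Baire's theorem.

Let $B\in\cB_\Phi$, and define a continuous vector field $Y$ by $i_Y\mu=K(B)$. The flow of $\ov B$ lies in $\cD_\mu$ and fixes $B$. So it preserves $D_BI$, hence $K(B)$, hence $Y$.

Let $\psi_t$ be an isotopy with $\psi_0=\mathrm{id}$ and velocity field $v_t$, and put $v:=v_0$. Since $v_t$ is tangent to $\pd Q$, we have $i_{v_t}B\in\cA$, and $\psi_t^*B=B+d\int_0^t\psi_s^*(i_{v_s}B)\,ds$. Therefore
\begin{equation}\label{eq:var}
\frac d{dt}\Big|_{t=0}I(\psi_t^*B)=\int_QK(B)\wedge i_vB=-\int_Q(i_YB)(v)\,\mu .
\end{equation}
The left-hand side vanishes for the flow of any divergence-free field $v$ compactly supported in $\Int Q$. By de Rham's theorem, $i_YB=dJ$ on $\Int Q$ for some distribution $J$. Since $dJ$ is continuous, $J$ is of class $C^1$.

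If $B\notin\cN$, it follows that $dJ\equiv0$, so \eqref{eq:var} vanishes for every isotopy. The same applies to each of the forms $\psi_t^*B$, as they also lie outside $\cN$. Hence $I(\psi^*B)=I(B)$ for all $\psi\in\cD$ and all $B\notin\cN$. By Lemma \ref{lem:cont}, this identity extends to all $B\in\cB_\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On smooth fields, $F$ is differentiable in the sense of Definition \ref{def:diff}. Since $\int\mathcal K(w)\cdot\curl a\,\mu=\int\curl\mathcal K(w)\cdot a\,\mu$, its derivative has a continuous density. By Theorem \ref{thm:2}, $F=h\circ\cH$ on smooth exact fields, with $h$ continuous. These fields are dense among the exact fields of class $C^k$, and both sides are continuous in the $C^k$--norm.
\end{proof}

\end{document}
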